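\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
\begin{document}
\begin{titlepage}
\title{\normalsize{Gravitational Pressure in a Universe without Symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
The Teleparallel Equivalent of General Relativity (TEGR) assigns a total pressure to the gravitational and matter fields. For cold matter, this pressure is known to point outwards over round spheres of Friedman-Robertson-Walker (FRW) universes. In this paper we remove the symmetry assumptions. We obtain the pressure over any space-like two-surface of any space-time, for observers orthogonal to a slice containing the surface. We prove that every topological sphere admits inertial tetrads that are isotropic along it, as the FRW tetrad is. In all such tetrads the pressure is \textit{outwardly} directed if the matter exerts no pressure, $\Lambda\geq0$ and the surface is being stretched in every direction. The conclusion fails for surfaces of genus two or more. Averaged over directions and over an arbitrary closed universe, the pressure is exactly $\langle\rho/3-p\rangle+\Lambda/6\pi$, whatever the spatial axes of the observers. This is sharp, since on any smaller compact region the direction-averaged pressure can be made equal to any smooth function by rotating the axes. Finally, we obtain the first law on the FRW apparent horizon for all comoving tetrads and all curvature indices. The value $\frac23\rho_{cr}$, formerly associated with dark energy, turns out to be the threshold at which the acceleration vanishes.
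\end{abstract}

{\footnotesize Keywords: {\it gravitational pressure, teleparallel gravity, inhomogeneous universes}

PACS numbers: 04.20.-q, 04.20.Cv, 98.80.Jk}
\end{titlepage}

\section{Introduction}

\noindent
The distances to type-Ia supernovae indicate that the cosmic expansion is speeding up \cite{Riess,Perlmutter}. The usual explanation is a cosmological constant $\Lambda$ or another form of dark energy, whose nature is unknown. This has motivated the question of what part is played by the stresses of the gravitational field itself. The \textit{Teleparallel Equivalent of General Relativity} (TEGR) allows the question to be posed quantitatively. Its field equation is the Einstein equation written for a tetrad field, and it singles out a gravitational stress-energy-momentum tensor, whose spatial part defines a \textit{gravitational pressure} \cite{Maluf2005,Review,MUR}.

\bigskip

Castello-Branco and da Rocha-Neto \cite{CBRN} computed the total pressure over round spheres of a Friedman-Robertson-Walker (FRW) universe, in one comoving tetrad. In the spatially flat case they found the value
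\begin{equation}
P_0\equiv\frac{\rho}{3}-p+\frac{\Lambda}{6\pi}\,,
\label{P0}
\end{equation}
where $\rho$ and $p$ are the density and the pressure of matter. For cold matter and $\Lambda\geq0$ it is positive, that is, outwardly directed. From a first law on the apparent horizon they inferred $P_0=\frac23\rho_{cr}$, with $\rho_{cr}$ the critical density, and suggested that this pressure might replace dark energy. Da Rocha-Neto and Morais \cite{RNM} extended the thermodynamics to every curvature index, in the same tetrad. They showed that the pressure over the apparent horizon is positive in accelerated models, and that its gravitational part is positive there in all FRW models. They also found that in the flat case the first law yields twice the Kodama-Hayward temperature. These two works are the closest to ours.

\bigskip

In related studies, the energy flux of gravitational radiation has been proposed as a contribution to the cosmic acceleration \cite{UCM}, and the pressure defined by the Brown-York tensor has been applied to cosmology \cite{OBE}. It is well known that the teleparallel quantities depend on the tetrad. Prescriptions for choosing it are discussed in \cite{Koivisto,RF}, and the total energy has been shown to vanish in every region for the homogeneous frames of the Bianchi class A models \cite{NSV}. As far as we know, however, neither the sign of the pressure nor the part of it that survives a change of the spatial axes has been determined in the absence of symmetry.

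\bigskip

In this work we address both points, with no symmetry and no approximation. Our main result is the general formula (\ref{master}) for the pressure, together with the lower bound (\ref{bound}) and the proof that tetrads obeying this bound exist on \textit{every} topological sphere. We then derive two sum rules, Eqs. (\ref{force}) and (\ref{closed}). The second extends Eq. (\ref{P0}) to every closed universe, and we prove that it has no analogue on smaller regions. Lastly, we use these results to find what the first law and the value $\frac23\rho_{cr}$ imply about the acceleration.

\bigskip

Our conventions are as follows. We take $G=c=1$ and signature $(-,+,+,+)$. The letters $\lambda,\mu,\varrho$ denote coordinate indices. All other indices refer to the tetrad, with $a,b,\ldots=0,\ldots,3$; $\,i,j=1,2,3$; $\,I,J,L=0,1,2$; and $\alpha,\beta=1,2$. Fields are smooth, space-like slices are connected and oriented, and surfaces are embedded, connected and oriented. ``Closed'' means compact and without boundary.

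\section{The Total Energy and Pressure in the TEGR}

\noindent
We first recall the equations of the TEGR that will be needed \cite{Maluf2005,Review}. A tetrad $e^a{}_\mu$, of determinant $e$, has torsion $T_{a\lambda\mu}=\partial_\lambda e_{a\mu}-\partial_\mu e_{a\lambda}$. With $T_a=T^b{}_{ba}$, one defines
\begin{equation}
\Sigma^{abc}=\tfrac14\left(T^{abc}+T^{bac}-T^{cab}\right)+\tfrac12\left(\eta^{ac}T^b-\eta^{ab}T^c\right).
\label{Sigma}
\end{equation}
The Einstein equation with cosmological constant is equivalent to
\begin{equation}
\partial_\varrho\left(e\Sigma^{a\lambda\varrho}\right)=4\pi e\,e^a{}_\mu\,\tau^{\lambda\mu}\,,\qquad
\tau^{\lambda\mu}=t^{\lambda\mu}+T^{\lambda\mu}-\frac{\Lambda}{8\pi}g^{\lambda\mu}\,,
\label{field}
\end{equation}
where $T^{\lambda\mu}$ is the stress-energy-momentum of matter and
\begin{equation}
t^{\lambda\mu}=\frac1{16\pi}\left(4\Sigma^{bc\lambda}T_{bc}{}^\mu-g^{\lambda\mu}\Sigma^{bcd}T_{bcd}\right)
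\label{t}
\end{equation}
is that of the gravitational field. The latter is evidently traceless.

It is convenient to use the Levi-Civita coefficients $\omega_{abc}=g(e_b,\nabla_{e_a}e_c)=-\omega_{acb}$, as is done, with a different ordering of indices, in \cite{RF}. The first structure equation reads $T_{abc}=\omega_{cab}-\omega_{bac}$. Setting $d_a=\omega^b{}_{ba}=-T_a$ and substituting into Eq. (\ref{Sigma}), we have
\begin{equation}
2\Sigma_{abc}=-\omega_{abc}+\eta_{ab}d_c-\eta_{ac}d_b\,,\qquad
\Sigma^{abc}T_{abc}=\omega^{abc}\omega_{bac}-d^ad_a\,.
\label{Sigma2}
\end{equation}

\bigskip

Throughout the paper the tetrad is in the time gauge. This means that the four-velocity $u=e_0$ of the observers is normal to a family of space-like slices $\cM$, to which the positively oriented triad $e_i$ is tangent. Then $K_{ij}=\omega_{ij0}$ is the symmetric expansion tensor, $\dot u_i=\omega_{0i0}$ is the acceleration of the observers, and $\Omega_{ij}=\omega_{0ij}$ is the rate of rotation of their axes. We call the tetrad \textit{inertial} if $\dot u_i=\Omega_{ij}=0$. The tetrad of Refs. \cite{CBRN,RNM} is inertial. Moreover, any triad on a slice extends to an inertial tetrad near that slice, by parallel transport along the normal geodesics.

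From Eq. (\ref{Sigma2}), $2\Sigma_{00j}=-\omega_{iij}=-\dv e_j$, where $\dv$ is the divergence on the slice. The time component of Eq. (\ref{field}) therefore gives the familiar expression for the total energy density $\varepsilon=\tau(u,u)$,
\begin{equation}
\varepsilon=-\frac1{8\pi}\dv w\,,\qquad w=(\dv e_j)\,e_j\,.
\label{eps}
\end{equation}
The total energy in a region $D$ is $E=\int_D\varepsilon\,dV$.

Now let $\cS\subset\cM$ be a surface with unit normal $\nu$. The total pressure over $\cS$ and the integrated normal force are
\begin{equation}
P(\nu)=-\tau(\nu,\nu)\,,\qquad F=\oint_{\cS}P(\nu)\,dA\,.
\label{defP}
\end{equation}
This is the pressure of Refs. \cite{CBRN,RNM}, whose radial force density $-\phi^{(r)1}$ equals $P(\nu)\,a^2r^2\sin\theta$ in the FRW metric. We keep their sign convention: $P>0$ means an \textit{outwardly} directed force on the enclosed region, that is, a tension. For arbitrary matter we write $\rho=T(u,u)$, $p=\frac13T(e_i,e_i)$ and $p_\nu=T(\nu,\nu)$, and we define $P_0$ by Eq. (\ref{P0}).

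\section{Gravitational Pressure in an Arbitrary Universe}

\noindent
As a first step, we evaluate $t(\nu,\nu)$ at a point of $\cS$. A constant rotation of the triad leaves $t^{\lambda\mu}$ unchanged, so we may suppose that $\nu=e_3$ at that point. Let
\[
c_{IJ}=\omega_{IJ3}\,,\quad c=c^I{}_I\,,\quad r_{IJ}=\omega_{3IJ}\,,\quad f_J=\omega_{3J3}\,,\quad v_L=\omega^I{}_{IL}\,.
\]
Then $d_3=c$ and $d_L=v_L-f_L$, and the components that enter $t_{33}$ are
\[
2\Sigma_{IJ3}=\eta_{IJ}c-c_{IJ}\,,\quad 2\Sigma_{3J3}=-v_J\,,\quad T_{IJ3}=r_{IJ}-c_{JI}\,,\quad T_{3J3}=-f_J\,.
\]
These, together with Eq. (\ref{Sigma2}), give
\begin{align*}
4\Sigma^{bc}{}_3T_{bc3}&=2\left(c^{IJ}c_{JI}-c^2\right)-2c^{IJ}r_{IJ}+2v^Jf_J\,,\\
\Sigma^{abc}T_{abc}&=\left(c^{IJ}c_{JI}-c^2\right)-2c^{IJ}r_{IJ}+2v^Jf_J+\omega^{IJL}\omega_{JIL}-v^Lv_L\,.
\end{align*}
The derivatives of the tetrad normal to the surface cancel in the difference, and we are left with
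\begin{equation}
16\pi\,t_{33}=\left(c^{IJ}c_{JI}-c^2\right)-\left(\omega^{IJL}\omega_{JIL}-v^Lv_L\right).
\label{t33}
\end{equation}

In order to interpret this expression we introduce four bilinear forms on the tangent planes of $\cS$. The first, $\sK$, is the restriction of $K_{ij}$, and measures the rate at which the observers stretch the surface. Writing $\nu=\nu^ie_i$, the other three are
\begin{equation}
\sA(X,Y)=g(\nabla_X\nu,Y)\,,\quad
\sN(X,Y)=X(\nu^i)\,g(e_i,Y)\,,\quad
\sB=\sA-\sN\,.
\label{ANB}
\end{equation}
Here $\sA$ is the second fundamental form of $\cS$ in $\cM$, and $\sN$ is the differential of the \textit{Gauss map} $\boldsymbol\nu=(\nu^1,\nu^2,\nu^3):\cS\to S^2$ defined by the triad. By the Leibniz rule, $\sB(X,Y)=\nu^ig(\nabla_Xe_i,Y)$. Thus $\sB_{\alpha\beta}=\omega_{\alpha\beta3}$ at our point, and $\tr\sB=g(w,\nu)$. If $\cS$ bounds a compact region, with $\nu$ pointing outwards, Eq. (\ref{eps}) gives
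\begin{equation}
E=-\frac1{8\pi}\oint_{\cS}\tr\sB\,dA\,.
\label{E}
\end{equation}

We have $c_{00}=-\dot u_3$, $c_{0\alpha}=\Omega_{\alpha3}$, $c_{\alpha0}=-K_{\alpha3}$ and $c_{\alpha\beta}=\sB_{\alpha\beta}$, so that
\[
c^{IJ}c_{JI}-c^2=-2\det\sB-2\dot u_3\tr\sB+2\Omega_{\alpha3}K_{\alpha3}\,.
\]
Next, let $b_\beta=\omega_{\alpha\alpha\beta}$. Then $v_0=\tr\sK$ and $v_\beta=\dot u_\beta+b_\beta$. Since $\Omega_{\alpha\beta}K_{\alpha\beta}=0$, we also have $\omega^{IJL}\omega_{JIL}=-\tr(\sK^2)+\dot u_\beta\dot u_\beta+b_\beta b_\beta$. Hence
\[
\omega^{IJL}\omega_{JIL}-v^Lv_L=2\det\sK-2\dot u_\beta b_\beta\,.
\]
Inserting the last two displays into Eqs. (\ref{t33}) and (\ref{defP}), we arrive at
\begin{equation}
P(\nu)=\frac1{8\pi}\left(\Lambda+\det\sK+\det\sB+\mathcal I\right)-p_\nu\,,
\label{master}
\end{equation}
where
\[
\mathcal I=\dot u_3\tr\sB-\dot u_\beta b_\beta-\Omega_{\alpha3}K_{\alpha3}\,.
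\]
Eq. (\ref{master}) holds for any surface, in any space-time and in any time-gauge tetrad. For an inertial tetrad $\mathcal I=0$, and the gravitational pressure is the sum of two determinants.

\bigskip

The first determinant is positive when the surface expands in all of its directions. The sign of the second depends on the triad. We shall say that a triad is \textit{isotropic along} $\cS$ if $\sB$ singles out no tangent direction, that is, if it commutes with the rotations of the tangent plane. This amounts to $\sB_{11}=\sB_{22}$ and $\sB_{12}=-\sB_{21}$, and it implies
\begin{equation}
\det\sB=\sB_{11}^2+\sB_{12}^2\geq\tfrac14(\tr\sB)^2\,.
\label{iso}
\end{equation}
The triad of Refs. \cite{CBRN,RNM} is isotropic along round spheres by symmetry. On a distorted surface, isotropy is a nonlinear system of partial differential equations for the triad. As a second step, we prove that this system has a global smooth solution whenever $\cS$ has the topology of a sphere.

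\bigskip

By the uniformization theorem, $\cS$ is covered by two complex coordinates, $z$ and $z'=-1/z$, and its metric is $e^{2\varphi}|dz|^2$. Let $m=2e^{-\varphi}\partial_{\bar z}$, whose real and imaginary parts form an oriented orthonormal basis. Isotropy is then the single complex equation $\sB(m,m)=0$, or
\begin{equation}
\sN(m,m)=\sA(m,m)\,.
\label{iso2}
\end{equation}
A triad along $\cS$ is determined by the components $\boldsymbol\nu\in\mathbb R^3$ and $\mathbf m\in\mathbb C^3$ that it assigns to $\nu$ and $m$. We describe them by a spinor $\psi=(\xi,\zeta)$, with $Q=|\xi|^2+|\zeta|^2\neq0$, through
\begin{align*}
\boldsymbol\nu&=Q^{-1}\left(2\,\mathrm{Re}\,\bar\xi\zeta,\;2\,\mathrm{Im}\,\bar\xi\zeta,\;|\xi|^2-|\zeta|^2\right),\\
\mathbf m&=Q^{-1}\left(\xi^2-\zeta^2,\;i(\xi^2+\zeta^2),\;-2\xi\zeta\right).
\end{align*}
The vectors $\mathrm{Re}\,\mathbf m$, $\mathrm{Im}\,\mathbf m$ and $\boldsymbol\nu$ are orthonormal and positively oriented. Since $\mathbf m\cdot\boldsymbol\nu=0$, we find
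\[
Q^2\,\mathbf m\cdot d\boldsymbol\nu=2\xi^2d(\bar\xi\zeta)-2\zeta^2d(\xi\bar\zeta)-2\xi\zeta\,d\left(|\xi|^2-|\zeta|^2\right)=2Q\left(\xi\,d\zeta-\zeta\,d\xi\right).
\]
As $\sN(m,m)=\mathbf m\cdot d\boldsymbol\nu(m)$, Eq. (\ref{iso2}) becomes
\begin{equation}
\xi\,\partial_{\bar z}\zeta-\zeta\,\partial_{\bar z}\xi=\sigma Q\,,\qquad
\sigma\equiv e^{-\varphi}\sA(\partial_{\bar z},\partial_{\bar z})\,.
\label{iso3}
\end{equation}
In the other chart $m'=(\bar z/z)m$ and $\sigma'=(\bar z^3/z)\sigma$. The triad is therefore globally defined if $\psi'=\psi/z$, that is, if $\xi$ and $\zeta$ are sections of the holomorphic line bundle of degree one.

Let $\Phi=(1-|z|^2)/(1+|z|^2)$ be the height function of the sphere and let $s$ be a real number. We consider the real-linear system
\begin{equation}
\partial_{\bar z}\psi=e^{2is\Phi}\sigma\,(-\bar\zeta,\bar\xi)\,,
\label{linear}
\end{equation}
which has the same form in both charts. Its solutions obey $\xi\partial_{\bar z}\zeta-\zeta\partial_{\bar z}\xi=e^{2is\Phi}\sigma Q$. Multiplying $\psi$ by a function multiplies the left side by the square of that function. Hence $e^{-is\Phi}\psi$ solves Eq. (\ref{iso3}), \textit{whatever the value of} $s$. It is thus enough to find, for one value of $s$, a solution of Eq. (\ref{linear}) without zeros.\footnote{For $s=0$, Eq. (\ref{linear}) has the form of Penrose's two-surface twistor equation \cite{Penrose}. Excluding zeros is a known difficulty of spinorial conditions on frames; see, \textit{e.g.}, \cite{FNS}. The use of a rapidly oscillating phase to control a $\bar\partial$-system is borrowed from the theory of inverse problems \cite{BU,Bukhgeim}.}

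The pair $\psi_0=(1,z)$, which reads $(-z',1)$ in the other chart, is holomorphic and vanishes nowhere. The first cohomology group of the degree-one bundle over the sphere is zero. Therefore $\bar\partial$ maps the Sobolev space $W^{1,4}$ of sections onto the corresponding space $L^4$ of $(0,1)$-forms, with finite-dimensional kernel, and it has a bounded right inverse $\mathcal G$. On the space $C^0$ of continuous pairs we define
\[
\cT_s\psi=\mathcal G\left[e^{2is\Phi}\sigma\,(-\bar\zeta,\bar\xi)\,d\bar z\right].
\]
These operators have two properties.

(i) They are bounded from $C^0$ to $W^{1,4}$, uniformly in $s$. Since $W^{1,4}$ is compactly embedded in $C^0$, they all map the unit ball of $C^0$ into one and the same compact subset of $C^0$.

(ii) For fixed $\psi$, the expression in brackets tends weakly to zero in $L^4$ as $s\to\infty$. This is the Riemann-Lebesgue lemma, because $\Phi$ is a coordinate away from the poles. Since $\mathcal G:L^4\to C^0$ is compact, $\cT_s\psi\to0$ in $C^0$.

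A bounded family of operators that tends to zero on each vector does so uniformly on compact sets. Hence (i) and (ii) imply $\|\cT_s^2\|\to0$. For large $s$, the inverse $(1-\cT_s)^{-1}=(1+\cT_s)(1-\cT_s^2)^{-1}$ thus exists and is uniformly bounded, and we may put
\begin{equation}
\psi_s=\psi_0+(1-\cT_s)^{-1}\cT_s\psi_0\,.
\label{solution}
\end{equation}
This pair satisfies $\psi_s=\psi_0+\cT_s\psi_s$. It therefore solves Eq. (\ref{linear}), and it is smooth by elliptic regularity. By (ii), $\psi_s\to\psi_0$ uniformly, so that $\psi_s$ has no zeros for large $s$.

We have obtained a smooth isotropic triad along $\cS$. An oriented three-manifold has a global triad, from which ours differs by a map $S^2\to SO(3)$. This map is null-homotopic, because $\pi_2(SO(3))=0$. Performing the homotopy across a collar on each side of $\cS$ extends our triad to $\cM$, and parallel transport then extends it to an inertial tetrad. Together with Eqs. (\ref{master}) and (\ref{iso}), this proves our main result.

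\bigskip

\textit{Let $\cS$ be any topological sphere in any space-like slice of any space-time. There exist inertial tetrads adapted to the slice and isotropic along $\cS$. In every such tetrad, and at every point of $\cS$,}
\begin{equation}
P(\nu)\;\geq\;\frac1{8\pi}\left[\Lambda+\det\sK+\tfrac14(\tr\sB)^2\right]-p_\nu\,.
\label{bound}
\end{equation}
\textit{In particular, if $p_\nu=0$, $\Lambda\geq0$ and $\det\sK>0$, the pressure is outwardly directed all over $\cS$.}

\bigskip

Isotropy does not determine the triad uniquely, but the bound holds for all of its solutions. If $\cS$ has area $|\cS|$ and bounds a compact region, Eq. (\ref{E}) and the Cauchy-Schwarz inequality turn the bound into a relation between the force and the enclosed energy,
\begin{equation}
F\;\geq\;\frac{2\pi E^2}{|\cS|}+\frac1{8\pi}\oint_{\cS}\left(\Lambda+\det\sK-8\pi p_\nu\right)dA\,.
\label{FE}
\end{equation}

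\bigskip

Let us consider two special cases. In a spherically symmetric space-time and slicing, let $R$ be the areal radius, $\dot R=u(R)$ and $\Gamma=\nu(R)$. We take the inertial tetrad whose triad has the angular dependence of Cartesian axes, as in \cite{CBRN}. Then $\sK$, $\sA$ and $\sN$ are the identity multiplied by $\dot R/R$, $\Gamma/R$ and $1/R$, respectively, and
\begin{equation}
P(\nu)=\frac1{8\pi}\left[\Lambda+\frac{\dot R^2+(1-\Gamma)^2}{R^2}\right]-p_\nu\,,\qquad E=R(1-\Gamma)\,.
\label{spherical}
\end{equation}
Both (\ref{bound}) and (\ref{FE}) are equalities here, so their constants are optimal. For the FRW metric, $R=a(t)r$ and $\Gamma=\sqrt{1-kr^2}$. With $H=\dot a/a$, the Friedman equations
\begin{equation}
H^2+\frac k{a^2}=\frac{8\pi\rho+\Lambda}3\,,\qquad
\frac{\ddot a}a=\frac{\Lambda-4\pi(\rho+3p)}3
\label{Friedman}
\end{equation}
reduce Eq. (\ref{spherical}) to $F=1-\Gamma+R^2(H^2+\ddot a/a)$, which is the result of \cite{CBRN}. The sum of squares in Eq. (\ref{spherical}) also accounts for the positivity noticed on the horizon in \cite{RNM}.

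The second case is that of a slice with metric $e^{2\phi}\delta_{ij}$. The triad $e_i=e^{-\phi}\partial_i$ has the spatial derivative $\nabla_Xe_i=e_i(\phi)X-g(X,e_i)\nabla\phi$, so that $\sB=\nu(\phi)\mathbf 1$. A single triad is now isotropic along all surfaces. Wherever $K_{ij}$ is positive definite, comoving dust and $\Lambda\geq0$ thus give an outward pressure over every surface element. This applies, in each conformal chart, to the Szekeres universes, which in general have no Killing vector but whose comoving slices are conformally flat \cite{BEO}.

\section{Gravitational Pressure and the Choice of the Tetrad}

\noindent
We now drop the isotropy condition and ask what can be said for all triads. Let $\cS$ be a closed surface of Euler characteristic $\chi$. The triad identifies each tangent plane of $\cS$ with the tangent plane of $S^2$ at $\boldsymbol\nu$, preserving lengths and orientation. The tangent bundle of $\cS$ is thus the pull-back of that of $S^2$, and the Gauss map has degree $\chi/2$. Since $\det\sN$ is its Jacobian, $\oint\det\sN\,dA=2\pi\chi$. On the other hand, $\sN=\sA-\sB$ gives
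\[
\det\sB=\det\sN-\det\sA+\tr\sA\,\tr\sB-\tr(\sA\sB)\,.
\]
Whenever $\mathcal I=0$, the integral of Eq. (\ref{master}) is therefore
\begin{align}
F={}&\frac\chi4+\frac1{8\pi}\oint_{\cS}\left(\Lambda+\det\sK-\det\sA-8\pi p_\nu\right)dA\nonumber\\
&+\frac1{8\pi}\oint_{\cS}\left[\tr\sA\,\tr\sB-\tr(\sA\sB)\right]dA\,.
\label{force}
\end{align}
The first line does not involve the triad. The second vanishes if $\sA=0$. If $\cS$ bounds a compact region and $\sA=(\Gamma/R)\mathbf 1$, with $\Gamma/R$ constant, it equals $-\Gamma E/R$ by Eq. (\ref{E}). Hence \textit{the force over a totally geodesic surface of the slice is independent of the triad, and the force over a sphere of symmetry depends on the triad only through the enclosed energy.}

Eq. (\ref{force}) shows that a topological hypothesis was needed in Sec. 3. Consider the hyperbolic analogue of the Schwarzschild solution, which is the vacuum metric
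\[
ds^2=-dt^2+\dot b^2dx^2+b^2d\ell_{-1}^2\,,\qquad \dot b=\sqrt{1-2M/b}\,,\qquad b>2M>0\,,
\]
where $d\ell_{-1}^2$ is a metric of curvature $-1$ on a closed surface of genus at least two. Since $\dot b>0$ and $\ddot b=M/b^2>0$, this universe expands in all directions. The surfaces of constant $t$ and $x$ have $\sA=0$, $\det\sK=\dot b^2/b^2$ and area $-2\pi\chi b^2$. It follows that $F=\chi M/2b<0$, for every triad.

\bigskip

Next, we consider the average of the pressure over the orientations of the surface element, $\bar P=-\frac13\tau(e_i,e_i)$. In the flat FRW tetrad of \cite{CBRN}, $P(\nu)$ is independent of $\nu$ and coincides with $\bar P$. Since $t^{\lambda\mu}$ is traceless, the trace of $\tau^{\lambda\mu}$ gives $-\varepsilon-3\bar P=-\rho+3p-\Lambda/2\pi$. With Eq. (\ref{eps}), this is
\begin{equation}
\bar P=P_0-\frac\varepsilon3=P_0+\frac1{24\pi}\dv w\,.
\label{Pbar}
\end{equation}
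Denoting volume averages by angular brackets, we conclude that \textit{on any closed slice, and for any time-gauge tetrad, inertial or not,}
\begin{equation}
\langle\bar P\rangle=\left\langle\frac\rho3-p\right\rangle+\frac\Lambda{6\pi}\,.
\label{closed}
\end{equation}
The flat FRW formula is thus exact on average, for every closed topology and however large the inhomogeneities. For dust, $\rho-3p$ is the rest-frame density, even if the dust moves relative to the observers. Hence a closed universe that contains only dust, with $\Lambda\geq0$, always has an outward mean pressure, collapsing regions included. By the divergence theorem, $\langle\bar P-P_0\rangle$ also tends to zero on a non-compact slice, provided that $w$ is bounded and that the ratio of boundary area to volume of the averaging regions tends to zero.

\bigskip

We shall now prove that no similar statement holds on a smaller region. Let the slices be labelled by $t$, let $[t_1,t_2]$ be a compact interval, and let $D$ be a compact subset of $\cM$, with $D\neq\cM$. We rotate a triad about its third axis by an angle $\theta$ that depends on the point,
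\[
e_1'=\cos\theta\,e_1+\sin\theta\,e_2\,,\qquad e_2'=-\sin\theta\,e_1+\cos\theta\,e_2\,.
\]
From Eq. (\ref{eps}), $w'=w+e_2(\theta)e_1-e_1(\theta)e_2=w+\nabla\theta\times e_3$. Taking the divergence, we obtain
\begin{equation}
\bar P'=\bar P-\frac1{24\pi}X(\theta)\,,\qquad X=\operatorname{curl}e_3\,.
\label{transport}
\end{equation}
The change is exactly linear in $\theta$. Closed or recurrent orbits of $X$ would obstruct the solution of this transport equation, so we first construct a triad for which every orbit leaves $D$.

Choose a point $q\notin D$. By Whitehead's theorem \cite{Whitehead}, every connected, non-compact, orientable three-manifold can be immersed in $\mathbb R^3$. Hence there are real functions $x,y,z$ on $\cM\setminus\{q\}$ with $dx\wedge dy\wedge dz>0$. The coframe $(dx,dy,dz)$ can be modified in a small ball around $q$, disjoint from $D$, so as to extend over $q$, again because $\pi_2(SO(3))=0$. Orthonormalizing it on each slice, starting from its third member, we get a triad whose third vector near $D$ is $n_0=\nabla z/|\nabla z|$.

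Let $\gamma$ be the part of $x\nabla y$ orthogonal to $n_0$, multiplied by a cut-off function that equals one near $D$ and has compact support outside the ball. For a constant $\delta>0$ so small that $\delta|\gamma|<1$ throughout the time interval, we set
\[
n=\delta\,\gamma+\sqrt{1-\delta^2|\gamma|^2}\;n_0\,.
\]
We apply to the triad the smallest rotation that takes $n_0$ to $n$; it depends smoothly on the point and on $t$. Near $D$, the one-form dual to the new $e_3=n$ is $\delta\,x\,dy$ plus a multiple of $dz$. Therefore
\begin{equation}
X(z)\,dV=dz\wedge dn=\delta\,dx\wedge dy\wedge dz>0\,.
\label{escape}
\end{equation}
On the compact set $\mathcal D=[t_1,t_2]\times D$, the function $z$ is bounded and $X(z)$ has a positive minimum. Thus every orbit of $X$ that starts in $\mathcal D$ leaves it after a finite parameter length, without meeting itself.

It follows that $X(\theta)=f$ can be solved on $\mathcal D$ for every smooth $f$. The argument is standard (cf. \cite{DH}). Given a point of $\mathcal D$, we follow its orbit to a point just outside $\mathcal D$. We surround this arc by a flow box of space-time, so thin that its far end does not meet $\mathcal D$. If $f$ is supported near the initial point, we integrate it along the orbits in the box and cut the result off at the far end. This gives a smooth $\theta$ of compact support, with $X(\theta)=f$ on $\mathcal D$. A finite partition of unity and linearity give the general case. In view of Eq. (\ref{transport}), we have proved the following.

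\bigskip

\textit{In any space-time, for any compact $D\neq\cM$, every smooth function on $[t_1,t_2]\times D$ is the pressure $\bar P$ of some tetrad adapted to the given observers. Equivalently, by Eq. (\ref{Pbar}), every smooth function is the total energy density of such a tetrad. In particular, there is a tetrad in which $\varepsilon=0$ and $\bar P=P_0$ at every point of $[t_1,t_2]\times D$.}

\bigskip

The two properties of the flat FRW universe on which Ref. \cite{CBRN} is based, namely zero total energy and Eq. (\ref{P0}), can thus be realized, the latter for $\bar P$, on any such region of any universe. We remark that $\varepsilon$ and $\bar P$ on a slice depend only on the triad on that slice. On any one slice, the prescribed values can therefore be obtained with an inertial tetrad. Free fall and the absence of rotation do not suffice to fix the sign of the pressure, and a further condition, such as the isotropy of Sec. 3, is indispensable.

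\section{Gravitational Pressure, Thermodynamics and the Cosmic Acceleration}

\noindent
Let us return to an expanding, simply connected FRW universe, with $H^2+k/a^2>0$. We keep the comoving observers but allow any triad, which need not be spherically symmetric or non-rotating. Since $\dot u_i=0$ and $K_{ij}=H\delta_{ij}$, we still have $\mathcal I=0$. Eqs. (\ref{force}) and (\ref{Friedman}) give, for the mean pressure over a round sphere,
\begin{equation}
\frac F{4\pi R^2}=\frac1{8\pi}\left(\Lambda+H^2+\frac k{a^2}\right)-p-\frac{\Gamma E}{4\pi R^3}=P_0-\frac{\Gamma E}{4\pi R^3}\,.
\label{PFRW}
\end{equation}
The apparent horizon lies at $R_A=(H^2+k/a^2)^{-1/2}$, where $\Gamma=HR_A$. We denote by $P_A$ and $E_A$ the pressure (\ref{PFRW}) and the energy there, and we set $V_A=\frac43\pi R_A^3$ and $S_A=\pi R_A^2$. By Eq. (\ref{Friedman}), the Kodama-Hayward temperature \cite{Hayward,RNM} is
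\begin{equation}
T_{KH}=\frac{R_A}{4\pi}\left(\frac{\ddot a}a+H^2+\frac k{a^2}\right)=R_AP_0\,.
\label{TKH}
\end{equation}
Multiplying Eq. (\ref{PFRW}) by $\dot V_A=4\pi R_A^2\dot R_A$, we find that \textit{for every comoving tetrad and every curvature index}
\begin{equation}
\dot E_A+P_A\dot V_A=2T_{KH}\dot S_A+\left(\dot E_A-H\dot R_AE_A\right).
\label{firstlaw}
\end{equation}
For $E_A=R_A(1-HR_A)$, this reproduces Eq. (45) of Ref. \cite{RNM}. The additional terms found there for $k=\pm1$ are those in parentheses, and they are due to the triad. By Sec. 4, on any compact time interval there are tetrads with $E_A=0$. In all of them the first law $T\,dS_A=dE_A+P_A\,dV_A$ holds with $T=2T_{KH}$, for open and closed universes as well as for flat ones.

More generally, let $T(t)$ be any smooth function. The first law with this temperature is the linear equation
\[
\dot E_A-H\dot R_AE_A=(T-2T_{KH})\,\dot S_A\,.
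\]
On a compact time interval, each of its solutions is realized by a tetrad: it suffices to prescribe for $\varepsilon$ the quotient of $E_A(t)$ by the proper volume inside the horizon. Consequently, \textit{the first law can be satisfied with any temperature and for any such expansion history.} It restricts the dynamics only after both $T$ and $E_A$ have been chosen.

\bigskip

The choices made in Ref. \cite{CBRN} are $E_A=0$ and $T=1/2\pi R_A$. For $\dot R_A\neq0$, Eq. (\ref{firstlaw}) then requires
\begin{equation}
P_0=\frac1{4\pi R_A^2}=\frac23\rho_{tot}\,,\qquad \rho_{tot}\equiv\rho+\frac\Lambda{8\pi}\,.
\label{twothirds}
\end{equation}
For $k=0$ one has $\rho_{tot}=\rho_{cr}$, and this is the value found there. According to Eq. (\ref{TKH}), however, Eq. (\ref{twothirds}) is equivalent to $\ddot a=0$. Indeed, the relation $\Omega_m+4\Omega_\Lambda=2$ of \cite{CBRN}, together with the flatness condition $\Omega_m+\Omega_\Lambda=1$, gives $\Omega_m=2/3$. This is the instant at which deceleration gives way to acceleration. The present values $\Omega_m\approx0.3$ and $\Omega_\Lambda\approx0.7$ give instead $P_0\approx1.03\,\rho_{cr}$.

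\bigskip

The factor $2/3$ keeps this meaning in the absence of symmetry. For freely falling observers normal to the slices, let $\ell$ be the local scale factor, defined by $3\dot\ell/\ell=K_{ii}$, and let $\mathring K_{ij}$ be the trace-free part of $K_{ij}$. The Raychaudhuri equation reads
\[
3\ddot\ell/\ell=\Lambda-4\pi(\rho+3p)-\mathring K_{ij}\mathring K_{ij}\,.
\]
The first two terms on the right add up to $12\pi(P_0-\frac23\rho_{tot})$. Averaging over a closed slice and using Eq. (\ref{closed}), we obtain, for every triad,
\begin{equation}
\left\langle\frac{\ddot\ell}\ell\right\rangle=4\pi\left(\langle\bar P\rangle-\frac23\langle\rho_{tot}\rangle\right)-\frac13\left\langle\mathring K_{ij}\mathring K_{ij}\right\rangle.
\label{threshold}
\end{equation}
Hence \textit{a positive mean local acceleration requires $\langle\bar P\rangle>\frac23\langle\rho_{tot}\rangle$, and for a shear-free expansion this condition is also sufficient.}\footnote{The left side of Eq. (\ref{threshold}) is the average of the local acceleration. The relative acceleration of the cube root of the total volume exceeds it by $2/9$ of the variance of $K_{ii}$ \cite{Buchert}, and we make no claim about the sign of that quantity.} For comoving dust with $\Lambda=0$, the mean pressure is outward but equals $\frac13\langle\rho\rangle$, exactly half of the threshold, regardless of the inhomogeneities and gravitational waves that are present. This agrees with the known fact that irrotational dust does not accelerate locally when $\Lambda=0$ \cite{HS}.

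\section{Final Remarks}

\noindent
We have shown that the outward pressure found in Refs. \cite{CBRN,RNM} does not rely on homogeneity or on spherical symmetry. For inertial observers, the gravitational pressure over any surface is $(\det\sK+\det\sB)/8\pi$. The first term is positive when the surface is stretched in all directions. The second is non-negative for isotropic triads, and these exist along every topological sphere in every space-time. For genus two or more, the force can be inward for all triads, even in a vacuum that expands in every direction.

\bigskip

We have also determined how far the pressure depends on the spatial axes of the observers. Its average over directions and over a closed universe does not depend on them, and is given by the flat FRW expression. On any smaller compact region, the direction-averaged pressure can be prescribed at will. Two questions remain open. One is whether every function with the average (\ref{closed}) can be realized on the whole of a closed slice, since our construction leaves out an arbitrarily small ball. The other is whether some natural condition selects a unique isotropic triad. Tetrads outside the time gauge have not been considered.

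\bigskip

Finally, our results do not support the suggestion that gravitational pressure could take the place of dark energy. The outward sign is a general property of an expanding universe of cold matter, whether it accelerates or not. What distinguishes a locally accelerating universe is that its mean pressure exceeds two thirds of its mean total density, and cold matter alone provides only half of that amount.

\end{document}
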